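\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\ring}{\mathbb{Z}[1/\sqrt{2}]}

\begin{document}

\title{Calibration-free single-atom interferometers based on two-dimensional spatial adiabatic passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a single-atom interferometer that is operated only by moving identical traps and whose beam splitter is balanced for uncalibrated tunneling rates. The triangular interferometer of Menchon-Enrich \textit{et al.}\ requires three rates to coincide at one instant. With a fourth trap this condition is replaced by inequalities, and the deviation from the ideal fringe falls faster than any inverse power of the duration. We prove this in the tight-binding model and, for tweezer-like wells with finite position errors, for the two-dimensional Schr\"odinger equation. We then determine all the multiports that adiabatic following of nondegenerate tight-binding levels can produce independently of the calibration. Up to a global phase, they are exactly the orthogonal matrices with entries in $\ring$, and two auxiliary traps suffice for each of them. From three ports on, they approximate every real multiport. Three traps, or bipartite networks of any size, give only signed permutations, so four identical traps is the minimum for a calibration-free splitter of this kind.
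\end{abstract}

\maketitle

\section{Introduction}

Atom interferometers turn small forces into measurable changes of population \cite{cronin}. When a single atom is used \cite{steffen,parazzoli}, there are no interaction shifts, and a trapped atom can probe a field at chosen points. An interferometer of this type needs a beam splitter that divides the wavefunction between two traps. Tunneling provides the coupling, but its rate depends exponentially on the trap positions and is hard to calibrate.

For transport, this difficulty is removed by spatial adiabatic passage \cite{eckert,greentree,review}, which has been demonstrated with optical tweezers \cite{florshaim}. Splitting is more delicate. A fractional passage \cite{vitanov} takes its splitting ratio from a ratio of couplings, and a passage of one trap through another \cite{zhang} takes it from a dynamical phase. The symmetric division of a single well is balanced, but its second port is a vibrational excitation \cite{hansel}. Menchon-Enrich \textit{et al.}\ \cite{source} found a balanced splitter with spatially separated outputs in a triangle of identical traps, and built an interferometer from it. It relies on a level crossing at which all three tunneling rates are equal. They checked numerically that, at the duration they considered, a $1\%$ error in the angle of the triangle is tolerated. A generic error opens the crossing, however, and the splitting then disappears in the adiabatic limit.

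The dependence on the coupling can be removed if further controls are available. Bringing a detuning to zero while the coupling is on creates an equal superposition \cite{yatsenko}, and Nemirovsky \textit{et al.}\ \cite{nemirovsky} used this principle to design a tweezer interferometer with variable trap depths. Garc\'ia-Ripoll and Cirac \cite{garcia} obtained quantum gates with unknown coupling strengths from a controlled detuning and a precisely set laser phase. With real tunneling amplitudes as the only controls, Boross \textit{et al.}\ \cite{boross} obtained gates that are immune to hopping disorder. These gates permute localized states with signs and do not split them.

Here we determine what can be done with uncalibrated tunneling rates alone. We show that four identical traps in a plane form a balanced beam splitter for a whole open set of trajectories. Two empty traps generate, through tunneling around a triangle, the level shift that is applied externally in Refs.~\cite{yatsenko,nemirovsky}. We then classify the calibration-free multiports that can be obtained by following nondegenerate levels. The same upper bound holds when uncalibrated detunings are allowed, so within this class control of the trap depths gives no additional multiport. All results are analytical.

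Section~\ref{sec:system} describes the traps and bounds the gaps of their spectrum. The splitting sequence is analyzed in Sec.~\ref{sec:passage}, first in the tight-binding model and then in the full Hilbert space. Section~\ref{sec:interf} constructs the two-arm and multiport interferometers, and Sec.~\ref{sec:limits} proves that there are no others. Conclusions are given in Sec.~\ref{sec:concl}.

\section{Physical system}\label{sec:system}

We take one atom in a set of identical traps with localized ground states $\ket{i}$. With $\hbar=1$, the tight-binding Hamiltonian is
\begin{equation}
H=-\sum_{i<j}J_{ij}\left(\ket{i}\bra{j}+\ket{j}\bra{i}\right),\qquad J_{ij}\ge0.
\label{ham}
\end{equation}
Our $J_{ij}$ are half the rates of Ref.~\cite{source}. The beam splitter has two ports, $C$ and $D$, and two auxiliary traps, $A$ and $B$. We write $g=J_{AB}$, $a=J_{AC}$, $b=J_{BC}$ and $c=J_{CD}$. All six couplings may be present, subject to
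\begin{equation}
g>0,\qquad a,b,c\le \frac{g}{2},\qquad J_{AD},J_{BD}\le\frac{c}{4}.
\label{cond}
\end{equation}
Let $E_1\le E_2\le E_3\le E_4$ be the energies. We bound their separations using the interlacing of the eigenvalues of a symmetric matrix with those of its principal submatrices.

The block $AB$ gives $E_1\le-g$ and $E_4\ge g$. The block $BCD$ has norm at most $\sqrt{b^2+c^2}+J_{BD}<5g/6$, so $|E_2|,|E_3|<5g/6$. Therefore
\begin{equation}
E_2-E_1\ge g/6,\qquad E_4-E_3\ge g/6.
\label{outer}
\end{equation}

The eigenvalues of the triangle $ABC$ solve $\mu^3-(a^2+b^2+g^2)\mu+2abg=0$. The outer roots satisfy $|\mu|\ge g$ and have opposite signs. The product of the three roots is $-2abg$, so the middle root, denoted $\mu$ from now on, is nonnegative. The cubic equation and interlacing with the block $BC$ give
\begin{equation}
\frac{4ab}{3g}\le\frac{2abg}{a^2+b^2+g^2}\le\mu\le b\le\frac g2.
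\label{mu}
\end{equation}
Closing the triangle thus raises the level of trap $C$, whatever the sizes of $a$ and $b$.

For the central gap we set $X=gc$, $Y=aJ_{BD}$ and $Z=bJ_{AD}$. Since $Y,Z\le X/8$,
\begin{equation}
\det H=X^2-2X(Y+Z)+(Y-Z)^2\ge X^2/2.
\end{equation}
For $c>0$ this forces $E_2<0<E_3$. For $c=0$, trap $D$ is uncoupled, $E_2=0$ and $E_3=\mu$. In both cases $E_2\le0$, while $E_3\ge\mu$ by interlacing. In addition, $|E_1E_4|\le\frac12\mathrm{tr}\,H^2<2g^2$, so that $(E_3-E_2)^2\ge4|E_2E_3|\ge c^2$. We obtain
\begin{equation}
E_3-E_2\ge\max\left(c,\frac{4ab}{3g}\right).
\label{central}
\end{equation}

Conditions (\ref{cond}) are met by a simple planar arrangement. Traps $C$ and $D$ lie at $(x_C,0)$ and $(x_C+q,0)$, and traps $A$ and $B$ at $(x_C-p,\pm d_0/2)$. We fix $d_1>d_0$ and keep
\begin{equation}
q\ge d_1,\qquad p\ge p_1=\sqrt{d_1^2-d_0^2/4}.
\end{equation}
If every trap is displaced from its nominal position by at most $\rho$, in any direction, the actual distances obey
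\begin{align}
|d_{AB}-d_0|&\le2\rho,\nonumber\\
d_{AC},d_{BC},d_{CD}&\ge d_1-2\rho,\label{dist}\\
d_{AD},d_{BD}&\ge d_{CD}+p_1-4\rho.\nonumber
\end{align}

For the harmonic traps of frequency $\omega$ used in Refs.~\cite{eckert,source}, with distances in oscillator lengths and $z=d/2$,
\begin{equation}
J(d)=\frac{\omega d}{2\sqrt\pi}\,
\frac{e^{z^2}-1+\sqrt\pi\,z\,e^{z^2}\mathrm{erfc}\,z}{e^{2z^2}-1}.
\label{rate}
\end{equation}
The last term of the numerator lies between 0 and 1. Hence $2\sqrt\pi J/\omega$ lies between $d/(e^{z^2}+1)$ and $d/(2\sinh z^2)$, both of which decrease for $d\ge2$. For $d\ge3.2$, $\ell\ge0.6$, $2\le d'\le d$ and $d''\ge d+\ell$, it follows that
\begin{equation}
\frac{J(d'')}{J(d')}\le1.08\left(1+\frac{\ell}{d}\right)e^{-\ell(2d+\ell)/4}.
\end{equation}
The right-hand side is below $1/2$ for $\ell=0.6$ and below $1/4$ for $\ell=2$. By \eref{dist}, conditions (\ref{cond}) therefore hold for any prescribed tolerance $\rho\ge0.1$ if we choose
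\begin{equation}
d_0=2.8+2\rho,\qquad d_1=3.4+6\rho,
\end{equation}
for which $p_1-4\rho>2$. For example, $d_0=3$ and $d_1=4$ allow each trap to be misplaced by $0.1$. A larger tolerance costs smaller gaps and hence a slower process.

\section{Two-dimensional adiabatic splitting}\label{sec:passage}

Let $T$ be the duration of the process and $s=t/T$. We consider any smooth couplings that satisfy \eref{cond} and go through three stages.

(i) For $0\le s\le1/3$, $c=0$. The couplings $a$ and $b$ vanish at $s=0$ together with all their derivatives.

(ii) For $1/3\le s\le2/3$, at least one of $c$ and $ab$ is nonzero.

(iii) For $2/3\le s\le1$, traps $A$ and $B$ are uncoupled from $C$ and $D$, and $c$ reaches zero at $s=1$.

In the planar arrangement, let $R$ be a distance at which tunneling is negligible. In stage (i), $p$ decreases from $R$ to $p_1$ with $q=R$ and with $C$ and $D$ at rest. In stage (ii), $q$ first decreases to $d_1$, and then $p$ increases to $2R$. In stage (iii), $C$ and $D$ move apart with opposite velocities until $q=R$. For the moment we treat traps at such distances as uncoupled.

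We follow the level $E_2$ starting from $\ket D$, and the level $E_3$ starting from $\ket C$. In stage (i), $\ket D$ is stationary, and $E_3=\mu$ is separated by at least $g/2$ from the other levels of the invariant block $ABC$. In stage (ii), all four levels are distinct by Eqs.~(\ref{outer}) and (\ref{central}). In stage (iii), $E_{2,3}=\mp c$, and the eigenvectors are
\begin{equation}
\ket{\pm}=\frac{1}{\sqrt2}\left(\ket D\pm\ket C\right)
\end{equation}
for every value of $c$. Each followed level is thus isolated, at all times, within an invariant subspace that contains it.

We estimate the error with the standard adiabatic expansion \cite{garrido,hagedorn}. Let $E(s)$ be one of the two levels and $\chi_0(s)$ its real normalized eigenvector. Define $\chi_k=\alpha_k\chi_0+\chi_k^\perp$, for $k\ge1$, by
\begin{equation}
\chi_{k}^\perp=i(H-E)^{-1}\chi_{k-1}',\qquad
\alpha_k=\int_0^s\langle\chi_0'|\chi_k^\perp\rangle\,ds',
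\label{rec}
\end{equation}
where primes denote derivatives with respect to $s$. The inverse is taken in the invariant subspace, orthogonally to $\chi_0$, and the choice of $\alpha_k$ ensures $\langle\chi_0|\chi_k'\rangle=0$. The solutions join smoothly at $s=1/3$ and $2/3$, because the whole spectrum is simple near these points. The function
\begin{equation}
\Psi_m=e^{-iT\int_0^sE}\sum_{k=0}^mT^{-k}\chi_k
\end{equation}
satisfies $\|(i\partial_s-TH)\Psi_m\|=T^{-m}\|\chi_m'\|$. It therefore differs from the exact solution with the same initial value by at most $T^{-m}\int_0^1\|\chi_m'\|\,ds$. All derivatives of $\chi_0$ vanish at $s=0$ and $s=1$, and by induction so do the $\chi_k^\perp$ and their derivatives. Hence $\Psi_m(0)=\chi_0(0)$, and $\Psi_m(1)$ is a multiple of $\chi_0(1)$.

Since $m$ is arbitrary, the propagator $G(T)$ obeys
\begin{align}
G\ket D&=u_+\ket++O(T^{-\infty}),\nonumber\\
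G\ket C&=u_-\ket-+O(T^{-\infty}),
\label{split}
\end{align}
where $|u_\pm|=1$ and $O(T^{-\infty})$ means $O(T^{-m})$ for every $m$. The phases are
\begin{equation}
u_\pm=\sigma_\pm e^{-iT\Phi_\pm}+O(T^{-1}),\quad \Phi_{\pm}=\int_0^1E_{2,3}\,ds.
\label{phases}
\end{equation}
The signs $\sigma_\pm$ do not change under continuous deformations of the sequence. The error constants depend only on the minimum gap and on bounds for the couplings and their derivatives. \textit{Any static or smoothly drifting error that preserves \eref{cond} and the three stages changes only the phases $u_\pm$ in \eref{split}.}

We now show that this result does not depend on the tight-binding approximation or on neglecting distant traps. With the atomic mass set to $1/2$, we consider
\begin{equation}
\mathcal H=-\nabla^2+\kappa^2+\sum_iV_i,\qquad V_i=V(|\mathbf r-\mathbf r_i(s)|),
\label{full}
\end{equation}
in the plane. The well $V\le0$ is smooth and not identically zero, and it decays with all its derivatives faster than any exponential, as a Gaussian tweezer does. Its ground energy is $-\kappa^2$, and $\psi_i$ is its positive ground state centered at $\mathbf r_i$. We use the trajectories described above, with fixed smooth ramp shapes whose derivatives all vanish at the ends of each stage, and
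\begin{equation}
d_0=L,\quad d_1=1.2L,\quad\rho=0.04L,\quad R=(\ln T)^2.
\end{equation}
\textit{For every sufficiently large fixed $L$, and arbitrary static displacements of the wells by at most $\rho$, \eref{split} holds for the exact evolution under \eref{full}.} Here $\ket C$ and $\ket D$ stand for $\psi_C$ and $\psi_D$ at the actual initial and final positions.

We first compare the spectra. The radial equation gives $\psi_i\asymp(1+r)^{-1/2}e^{-\kappa r}$ at distance $r$ from the well, where $\asymp$ denotes upper and lower bounds up to constants. Consequently,
\begin{equation}
J_{ij}=-\langle\psi_i|V_i|\psi_j\rangle\asymp d_{ij}^{-1/2}e^{-\kappa d_{ij}}.
\label{Jfull}
\end{equation}
All distances are at least $0.92L$. With $\delta=e^{-0.9\kappa L}$, the overlaps $\langle\psi_i|\psi_j\rangle$ for $i\ne j$ and the norms of $\mathcal H\psi_j=\sum_{k\ne j}V_k\psi_j$ are $O(\delta)$. The terms $\langle\psi_i|V_k|\psi_j\rangle$ with $k\ne i,j$ are $O(\delta^2)$. After symmetric orthonormalization, the matrix of $\mathcal H$ in the span of the $\psi_i$ is therefore \eref{ham} up to $O(\delta^2)$.

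On the orthogonal complement, $\mathcal H$ is bounded below by a positive constant independent of $L$ and $R$. This follows from the IMS localization formula \cite{cycon} with cutoffs on the scale $L$. The piece near each well is almost orthogonal to its ground state, the outer piece has energy at least $\kappa^2-o(1)$, and the localization error is $O(L^{-2})$. The two subspaces are coupled at order $\delta$, so eliminating the complement shifts the low levels by $O(\delta^2)$. The four lowest levels of $\mathcal H$ thus equal $E_1,\dots,E_4$ up to $O(\delta^2)$. The same comparison holds for any subset of the wells.

By \eref{dist}, $d_{AB}\le1.08L$, the distances $d_{AC}$, $d_{BC}$ and $d_{CD}$ are at least $1.12L$, and $d_{AD},d_{BD}\ge d_{CD}+0.9L$. Equation~(\ref{Jfull}) then implies \eref{cond} for large $L$. During stage (ii), either $p=p_1$ and $d_{AC}+d_{BC}-d_{AB}\le1.64L$, or $q=d_1$ and $d_{CD}\le1.28L$. The gaps (\ref{outer}) and (\ref{central}) therefore exceed $e^{-1.7\kappa L}\gg\delta^2$. They persist in the exact spectrum, uniformly in $R$.

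Next we apply \eref{rec} separately in each stage. In stage (i) we keep only the wells $A$, $B$ and $C$ for the input $\psi_C$, and only the well $D$ for the input $\psi_D$. In stage (ii) we keep all four wells. In stage (iii) we keep $C$ and $D$. Their midpoint is at rest even in the presence of the displacements, so inversion about it is an exact symmetry, and each parity sector contains a single low level. In every case the relevant gap is bounded below independently of $R$. The derivatives of $\mathcal H$ are bounded by polynomials in $R$, and hence so are the $\chi_k$ and their derivatives. Since $R=(\ln T)^2$, the adiabatic error is still $O(T^{-\infty})$.

To restore the omitted wells, let $\zeta(\mathbf r)$ be the distance to the nearest retained well and let $\mathcal H_0$ be the retained Hamiltonian. For large $L$ we have $|E|\le\kappa^2/4$, and integration by parts with an exponential weight gives Agmon's estimate \cite{agmon},
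\begin{equation}
\|e^{\kappa\zeta/2}\chi\|\le\mathrm{const}\left(\|\chi\|+\|e^{\kappa\zeta/2}(\mathcal H_0-E)\chi\|\right).
\end{equation}
We apply it inductively to $(\mathcal H_0-E)\chi_0=0$, to $(\mathcal H_0-E)\chi_k=i\chi_{k-1}'$, and to the derivatives of these equations. The weighted norms of all the $\chi_k$ are then bounded by polynomials in $R$. The omitted wells are at least $R-2\rho$ away from the retained ones. Their effect over the time $T$ is therefore bounded by $Te^{-\kappa R/2}$ times a polynomial in $R$, which is $O(T^{-\infty})$.

It remains to join the stages. At $s=1/3$, $\psi_D$ and the middle state of $ABC$ solve the four-well eigenvalue equation up to terms exponentially small in $R$. Their energies are $0$ and $\mu+O(\delta^2)$. Because of the gaps, they agree with the second and third eigenstates up to $O(T^{-\infty})$. At $s=2/3$, the same holds for the even and odd states of $CD$, whose energies are $\mp c+O(\delta^2)$. In the same way, the middle state of $ABC$ agrees with $\psi_C$ at $s=0$, and the even and odd states agree with $(\psi_D\pm\psi_C)/\sqrt2$ at $s=1$. This proves the statement.

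\section{Two-arm and multiport interferometry}\label{sec:interf}

An atom prepared in $D$ leaves the splitter in the state $\ket+$. After a phase $\varphi$ has been accumulated between the arms, its state is, up to a global phase,
\begin{equation}
\frac{\ket D+e^{i\varphi}\ket C}{\sqrt2}\propto\cos\frac\varphi2\,\ket+-i\sin\frac\varphi2\,\ket-.
\end{equation}
We recombine the arms by running a splitting sequence backwards. The Hamiltonian is real and symmetric, so the reversed sequence has the transposed propagator $G^{\mathsf T}$. By \eref{split}, this maps $\ket+$ to $u_+\ket D$ and $\ket-$ to $u_-\ket C$. The final populations are
\begin{equation}
P_{D}=\cos^2\frac\varphi2+O(T^{-\infty}),\quad
P_{C}=\sin^2\frac\varphi2+O(T^{-\infty}),
\label{fringe}
\end{equation}
both in the tight-binding model and for \eref{full}. The phases $u_\pm$ drop out, so the errors during recombination need not be the same as those during splitting.

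In a multiport, the phases $u_\pm$ matter, because the splitter acts on two ports while the others wait. We now cancel them. We work with \eref{ham} and assume that the couplings can be switched individually. Their actual values are $\lambda_{ij}J_{ij}(s)$, with unknown constants $1/\Lambda\le\lambda_{ij}\le\Lambda$ and any prescribed $\Lambda>1$. There are $n\ge2$ ports, with $1=D$ and $2=C$, and the empty traps $A$ and $B$. We choose nominal couplings with $a,b,c\le g/(2\Lambda^2)$ and $J_{AD}=J_{BD}=0$, so that \eref{cond} holds for all $\lambda$. On the ports $(1,2)$,
\begin{equation}
G=S\begin{pmatrix}u_+&0\\0&u_-\end{pmatrix}+O(T^{-\infty}),\quad
S=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation}

Signed permutations of the ports are obtained as in Ref.~\cite{boross}. An ordinary dark-state passage from $i$ to an empty trap $j$, through another empty trap, maps $\ket i$ to $-\ket j$. It does so for every $\lambda$ and without a dynamical phase. The passages $i\to B$, $j\to i$ and $B\to j$, all through $A$, exchange two ports up to a sign. The passages $i\to B$, $B\to A$ and $A\to i$, each through the remaining one of these three traps, change the sign of port $i$ alone.

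To remove $\Phi_\pm$ we adapt the double-speed echo of Ref.~\cite{garcia}, which here has to work without reversing the sign of any coupling. By \eref{phases}, a splitting and a recombination, each of duration $T/2$, give
\begin{equation}
F=G(T/2)^{\mathsf T}G(T/2)=\begin{pmatrix}e^{-iT\Phi_+}&0\\0&e^{-iT\Phi_-}\end{pmatrix}+O(T^{-1}).
\end{equation}
Conjugating with signed permutations, we can apply $F$ to any ordered pair of ports. It is always executed by the same four traps and so always has the same $\Phi_\pm$. We apply $F$ to the pairs $(2,3),(3,4),\dots,(n,1)$, or only to $(2,1)$ if $n=2$, and then apply $G(T)$ to $(1,2)$. Every port occurs once in each position of a pair, and all ports acquire the same factor $e^{-iT(\Phi_++\Phi_-)}$. The fixed signs $\sigma_\pm$ are removed by sign changes. Up to a global phase and an error $O(T^{-1})$, the result is $S$ on two ports and the identity on the rest.

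These operations generate every orthogonal matrix with entries in
\begin{equation}
\ring=\left\{(x+y\sqrt2)/2^{k}:\ x,y\in\mathbb Z,\ k\ge0\right\}.
\end{equation}
This algebraic fact is known from circuit synthesis \cite{giles,amy}, and we recall its short proof. Write a unit column as $v/2^{k/2}$, with $v_i=x_i+y_i\sqrt2$ and integers $x_i,y_i$. Normalization gives $\sum_i(x_i^2+2y_i^2)=2^k$ and $\sum_ix_iy_i=0$. If $k\ge1$, the number of odd $x_i$ is even, and so is the number of indices with both $x_i$ and $y_i$ odd. The entries with odd $x_i$ can therefore be paired so that $v_i\equiv v_j$ modulo 2. Applying $S$ to each pair makes all entries divisible by $\sqrt2$ and lowers $k$. At $k=0$ the column is a basis vector up to a sign, and one continues with the remaining columns.

\textit{Every $n\times n$ orthogonal matrix over $\ring$ is thus realized with $n+2$ traps, up to a global phase and an error $O(T^{-1})$, simultaneously for all calibrations in the prescribed range.} For $n\ge3$ these matrices are dense in the orthogonal group. Indeed, on any three ports they include rotations by $\pi/4$ about two perpendicular axes, and no proper closed subgroup of $SO(3)$ has two eightfold axes. The rotations of triples of ports, together with sign changes, generate the whole group.

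\section{Limits of calibration-free passage}\label{sec:limits}

We now prove the converse for any number of traps. We call a sequence \textit{regular} if it consists of finitely many steps of the following form, with durations proportional to $T$. In each step the traps are divided into mutually uncoupled clusters, which may be single traps. The Hamiltonian of a cluster is $f(s)h(s)$. Here $h$ is a smooth real symmetric matrix with simple spectrum throughout the step, including its ends, and the smooth factor $f$ is positive except possibly at the ends. Regularity is preserved by small changes of $\lambda$. The sequences of Sec.~\ref{sec:interf} are regular if $c$ is kept positive until the end of stage (iii).

Let $U$ be the propagator of a regular sequence. \textit{There is an orthogonal matrix $W_0$ over $\ring$ with the following property. Whenever a product $U_{ij}U_{kl}^*$ has a limit for $T\to\infty$ that is the same for all $\lambda$ near the nominal calibration, that limit is $(W_0)_{ij}(W_0)_{kl}$.} These products include the individual populations, and together they determine a multiport up to its global phase.

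We first remove the dynamical phases. Up to an error that tends to zero, the propagator of a step is $\sum_ke^{-iT\Phi_k}\ket{\chi_k^{\rm out}}\bra{\chi_k^{\rm in}}$. The sum runs over the real eigenvectors of all clusters, followed continuously through the step. This holds even if $f$ vanishes at the ends. The nonadiabatic couplings $\langle\chi_k|\chi_l'\rangle$ are bounded, so end intervals of length $\eta$ contribute $O(\eta)$, and the gapped adiabatic theorem applies between them. For each $\lambda$, Dirichlet's approximation theorem gives a sequence $T\to\infty$ along which the finitely many factors $e^{-iT\Phi_k}$ all tend to 1. The limit in question must therefore equal $W_{ij}(\lambda)W_{kl}(\lambda)$, where
\begin{equation}
W(\lambda)=\prod_{\rm steps}\ \sum_k\ket{\chi_k^{\rm out}}\bra{\chi_k^{\rm in}}.
\label{W}
\end{equation}

Next we continue this expression to strongly unequal couplings. We number the traps, fix constants $\xi_i$ close to 1, and take
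\begin{equation}
\lambda_{ij}(\tau)=\xi_i\xi_j\,\tau^{w_i+w_j},\qquad w_i=3^i.
\label{curve}
\end{equation}
The cluster matrices at the ends of the steps are polynomials in $\tau$. By Rellich's theorem \cite{kato}, a real symmetric matrix that is analytic in one real parameter has an analytic orthonormal eigenbasis, even through crossings. Hence $W$ extends analytically from a neighborhood of $\tau=1$ to all $\tau>0$. A product $W_{ij}W_{kl}$ that is constant near $\tau=1$ is then constant for all $\tau>0$. We choose a sequence $\tau\to0$ along which all the eigenvectors converge, and let $W_0$ be the limit of $W$. It suffices to show that every limiting eigenvector has one of the forms
\begin{equation}
\pm\ket i,\qquad\frac{\pm\ket i\pm\ket j}{\sqrt2}.
\label{forms}
\end{equation}

This follows by eliminating the strongest matrix element first, as in strong-disorder renormalization \cite{ma}. An end-point matrix has entries $h_{ij}(\tau)=\tau^{w_i+w_j}h_{ij}(1)$. Its rank does not depend on $\tau$, so its kernel has dimension at most one. The exponents $w_i+w_j$ with $i\le j$ are all different, and among the nonzero entries one pair $(i,j)$ dominates as $\tau\to0$. Let $I=\{i,j\}$, which has one element if $i=j$. The block $h_{II}$ is invertible, with inverse of order $\tau^{-w_i-w_j}$, and all entries outside it are $o(\tau^{w_i+w_j})$. Block Gaussian elimination therefore gives
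\begin{equation}
h=K_1\,(h_{II}\oplus\tilde h)\,K_1^{\mathsf T},\qquad K_1\to1.
\end{equation}
The Schur complement $\tilde h$ is $o(\tau^{w_i+w_j})$, and its entries again have the form $\tau^{w_k+w_l}\tilde h_{kl}(1)$.

Repeating this step gives $h=KQK^{\mathsf T}$, where $K\to1$ and $Q$ is block diagonal. The blocks of $Q$ have different orders in $\tau$, and at most one of them is a zero block, of size one. Each block of size two is dominated by its off-diagonal element. The eigenvectors $e_m$ of $Q$ therefore tend to vectors of the forms (\ref{forms}). The ratio of any two nonzero eigenvalues $\epsilon_m$ of $Q$ tends to $0$, $\pm\infty$ or $-1$.

If $h\chi=E\chi$, then $QK^{\mathsf T}\chi=EK^{-1}\chi$. Writing $\gamma_m=\lim\langle e_m|\chi\rangle$, we find
\begin{equation}
\epsilon_m\,[\gamma_m+o(1)]=E\,[\gamma_m+o(1)].
\end{equation}
Thus $\gamma_m\ne0$ requires $\epsilon_m=E\,[1+o(1)]$, which can hold for only one $m$. This proves \eref{forms} and the statement. It also shows that a zero mode tends to a single-trap state.

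Together with Sec.~\ref{sec:interf}, this gives the classification. \textit{A regular sequence can realize a given multiport independently of the calibration if and only if the multiport is, up to a global phase, an orthogonal matrix over $\ring$.} For two ports, the generators of Sec.~\ref{sec:interf} produce only the symmetries of a regular octagon, so the balanced splitter is the only nontrivial calibration-free two-way splitter. An exactly equal three-way splitter is impossible, since $1/3\notin\ring$. The proof above did not use the vanishing of the diagonal of $h$. The classification is therefore unchanged if the trap energies can also be controlled, each with an unknown factor $\lambda_{ii}$.

Finally, we return to identical traps and show that four are needed. \textit{If every cluster is bipartite or contains at most three traps, $W_0$ can be taken to be a signed permutation matrix.}

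In a bipartite cluster, let $\Gamma=\pm1$ on the two sublattices. The eigenvectors with nonzero energy form orthogonal pairs $\chi$, $\Gamma\chi$, and this relation persists under the continuation in $\tau$. By \eref{forms}, each pair tends to the sum and difference of two traps on opposite sublattices. Its contribution to a factor of \eref{W} tends to $\pm\ket{i'}\bra i\pm\ket{j'}\bra j$. A zero mode contributes $\pm\ket{k'}\bra k$.

In a cluster of three traps, two levels coincide only if the three couplings are equal \cite{source}. For almost every choice of the $\xi_i$, the curve (\ref{curve}) avoids this condition for all the end-point matrices, so the levels keep their order. As $\tau\to0$ one coupling $J_{ij}$ dominates. Up to signs, the ordered eigenvectors tend to $(\ket i+\ket j)/\sqrt2$, $\ket k$ and $(\ket i-\ket j)/\sqrt2$. A map between two such ordered bases is again a signed permutation.

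For a system of only three traps, the assumption of a simple spectrum can be replaced by $h\ne0$. The calibrations with $\lambda_{AB}h_{AB}=\lambda_{BC}h_{BC}=\lambda_{AC}h_{AC}$ at some $s$ are parametrized by $s$ and an overall scale, and have measure zero. Every open set of calibrations thus contains one for which the sequence is regular. A limiting population that is constant on an open set of calibrations must then be 0 or 1. No reshaping or concatenation of slow three-trap sequences can remove the tuning required in Ref.~\cite{source}.

\section{Conclusions}\label{sec:concl}

Four identical traps moving in a plane form a single-atom interferometer that needs no tuning of its tunneling rates. Its fringe approaches the ideal one faster than any inverse power of the duration, for position errors that do not have to shrink as the process is slowed. For tweezer-like wells, this holds for the full Schr\"odinger equation. Within regular tight-binding passages, four traps and an odd cycle of couplings are necessary. The same splitter generates all calibration-free multiports, which are the orthogonal matrices over $\ring$.

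The protection concerns positions and tunneling rates. An energy difference between the two arms cannot be distinguished from the signal, and trap energy errors of size $\epsilon$ can change the state by up to $\epsilon T$. The multiport construction is established in the tight-binding model and needs the errors to repeat from one use of the splitter to the next. The classification does not cover resonant modulation of the couplings or degenerate dark spaces within one cluster, such as the null spaces used in Ref.~\cite{hou}. Whether such spaces allow further calibration-free multiports is left open.

\end{document}
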